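\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}
\newcommand{\mg}{m_{3/2}}
\newcommand{\TR}{T_{\rm RH}}
\newcommand{\MP}{M_{\rm P}}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vfill
\begin{center}
{\Large\bf Gravitino Decay and the Reheating Limit for\\[4pt]
Self--Interacting Glueball Dark Matter}
\end{center}
\vfill
\begin{abstract}
Glueballs of a hidden string sector are a candidate for self--interacting
dark matter. Their production through string--scale operators limits the
reheating temperature to $10^{12}$--$10^{14}$ GeV, and graviton exchange
matters only above $10^{15}$ GeV. We show that supergravity contains a much
more efficient source. Thermally produced gravitinos decay into hidden gluons
and gauginos with a fixed branching ratio, and the hidden interactions turn
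this energy into glueballs. For $\mg\geq100$ TeV, light gauginos and a
standard thermal history we obtain
$\TR\lesssim\max\{6\times10^8\GeV,\,3\mg\}$, independently of the string scale
and of $R$--parity. The limit is $10^8$ GeV or less for $\mg=1$--$10$ PeV, and
about $\mg/4$ or less for $\mg\geq10^{10}$ GeV. A heavy gravitino therefore
does not solve the gravitino problem in these models. Near the limit,
gravitino decay yields the observed dark matter density. We also estimate the
analogous effect of the heterotic dilaton.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

All that is known about dark matter has been learned from its gravity. It may
therefore belong to a sector which has strong forces of its own and almost no
contact with ordinary matter. Spergel and Steinhardt \cite{ss} pointed out that
scattering among dark matter particles, with a cross section of hadronic size,
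would alter the inner structure of galactic halos. Faraggi and Pospelov
\cite{fp} then proposed the lightest glueball of a hidden heterotic--string
gauge group as such a particle. They showed that it is cosmologically stable
for masses up to a GeV. From its production through operators of dimension six
and eight, suppressed by $M_S\sim10^{16}$ GeV, they obtained the limits
$\TR\lesssim10^{12}$ GeV and $\TR\lesssim10^{14}$ GeV on the reheating
temperature.

The cosmology of hidden glueballs has since been studied in detail, and is
reviewed in ref.~\cite{reviews}. Number--changing reactions \cite{cmh} were
included in refs.~\cite{bfkt,sz,fms}, an effective field description of the
confining transition was developed in ref.~\cite{carenza}, and hidden gauginos
were considered in refs.~\cite{fs,bfkt,afh}. Production through higher
dimensional operators was computed in refs.~\cite{portal,akl}. The resulting
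limits on $\TR$ can be severe when the connecting particles are light
\cite{akl}, but they disappear as these are made heavy. Planck--suppressed
production remains \cite{hh,rtt}. For graviton exchange, Redi, Tesi and Tillim
\cite{rtt} find
$\Omega h^2/0.12\approx(m_G/10\GeV)(\TR/10^{15}\GeV)^{9/4}$ before
number--changing reactions are included. For a glueball mass $m_G$ below a GeV
this gives no restriction until $\TR$ exceeds $10^{15}$ GeV.

Glueballs can also be overproduced in the decay of an inflaton or a modulus
\cite{hnr,afh}. The work closest to ours is that of Acharya, Fairbairn and
Hardy \cite{afh}. They showed that a few energetic glueballs multiply by
inelastic collisions until their energy has become rest mass or heat, and we
shall use this observation. In their setting the decaying field dominates the
universe, and the outcome is a limit on its branching ratio, which is a free
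parameter.

The string models of ref.~\cite{fp} are supersymmetric, and so contain a
particle whose thermal abundance and branching ratios are both calculable. This
is the gravitino. Its decay is known to restrict $\TR$ through nucleosynthesis
and through the abundance of the lightest superpartner (LSP)
\cite{old,kkmy}, and it has been considered as a source of dark radiation
\cite{dr}. The nucleosynthesis limit is absent for $\mg\gtrsim100$ TeV. The LSP
limit is absent if the LSP decays, or if the gravitino is heavy enough to decay
before LSP freeze--out. A heavy gravitino is thus a standard way to allow a
high reheating temperature \cite{heavy}.

In this paper we show that hidden glueballs close this possibility. A gravitino
leaves only one LSP, but it can leave very many glueballs. We bound the
efficiency of this conversion for decays both before and after hidden
confinement. For $10^5\GeV\leq\mg\leq10^8\GeV$ the resulting limit on $\TR$ is
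three to six orders of magnitude below those of ref.~\cite{fp}, and more than
six below that from graviton exchange. The value $\TR=10^{12}$ GeV is allowed
only if $\mg\gtrsim9\times10^{12}$ GeV.

\section{Gravitino decay into the hidden sector}\label{decay}

We consider $N=1$ supergravity with the MSSM and a hidden $SU(N)$ gauge group.
We take $N=2$ or $3$, the cases favored in ref.~\cite{fp}. Below the masses of
its gaugino and its vector--like matter, the hidden sector is a pure gauge
theory. Its lightest glueball is cosmologically stable, with
\begin{equation}
0.1\GeV\leq m_G\leq1\GeV .
\label{range}
\end{equation}
The lower end is where the self--interaction reaches the cluster limit
\cite{rtt}. We assume that $\mg\geq10^5$ GeV, that the visible and hidden
gauginos are much lighter than the gravitino, and that the remaining MSSM
states are not much heavier than it. The universe is radiation dominated from
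$\TR$ onward, visible entropy is conserved, and the hidden sector loses no
energy to other sectors. With $s$ the visible entropy density, the final
glueball yield $Y_G=n/s$ must satisfy
\begin{equation}
m_GY_G\leq\Delta_0\equiv4.37\times10^{-10}\GeV ,
\label{dm}
\end{equation}
which corresponds to $\Omega h^2=0.12$.

The gravitino couples to the supercurrent of every sector with the same
strength. Its width is $\mg^3/32\pi\MP^2$ for each light vector multiplet, and
one twelfth of this for each light chiral multiplet \cite{width}. Here
$\MP=2.435\times10^{18}$ GeV. The MSSM has 12 vector and 49 chiral multiplets.
With $d=N^2-1$, the total width and the hidden branching ratio are
\begin{equation}
\Gamma=\frac{193+12d}{384\pi}\,\frac{\mg^3}{\MP^2},\qquad
B=\frac{12d}{193+12d}.
\label{width}
\end{equation}
In a hidden decay the gluon carries half of the energy. The fraction of the
gravitino rest energy which is given to hidden gluons is therefore at least
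\begin{equation}
\epsilon=B/2=0.0786\quad(N=2),\qquad 0.166\quad(N=3).
\label{eps}
\end{equation}
We do not count the energy of the gaugino, whose fate is model dependent. If
some sfermion channels are closed, $\epsilon$ is larger.

For $\TR\gg\mg$ gravitinos are produced by scattering in the visible plasma.
For light gauginos the leading--order yield is \cite{ps}
\begin{equation}
Y_{3/2}=\sum_i y_i\,g_i^2\ln\frac{k_i}{g_i}\;\frac{\TR}{10^{10}\GeV}
\simeq y\,\TR,\qquad y=1.8\times10^{-22}\GeV^{-1}.
\label{scat}
\end{equation}
For $U(1)_Y$, $SU(2)_L$ and $SU(3)_c$ the constants are
$y_i=(0.653,1.604,4.276)\times10^{-12}$ and $k_i=(1.266,1.312,1.271)$. We have
used the couplings $g_i=(0.41,0.66,0.87)$ at $10^8$ GeV, and the sum changes by
only a few percent up to $10^{15}$ GeV. Different resummations change $y$ by a
factor of order two \cite{rate}. We use eq.~(\ref{scat}) only for
$\TR\geq3\mg$.

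For $\TR<\mg$ there are still inverse decays, whose rate follows from detailed
balance \cite{freezein}. With four spin states and the visible width
$\Gamma_v=(1-B)\Gamma$,
\begin{equation}
\dot n_{3/2}+3Hn_{3/2}=\frac{2\Gamma_v\mg^2T}{\pi^2}K_1(\mg/T).
\end{equation}
Inserting $s=2\pi^2g_*T^3/45$ and $H=(\pi^2g_*/90)^{1/2}T^2/\MP$, with
$g_*=228.75$, we get
\begin{equation}
Y_{3/2}=\frac{45\sqrt{90}}{\pi^5g_*^{3/2}}\frac{\Gamma_v\MP}{\mg^2}I(z)
=2.65\times10^{-23}\,\frac{\mg}{\rm GeV}\,I(z),\qquad z=\frac{\mg}{\TR},
\label{inv}
\end{equation}
where
\begin{equation}
I(z)=\int_z^\infty v^3K_1(v)\,dv>z^3K_2(z).
\label{iz}
\end{equation}
The inequality follows from $v\geq z$ and $(v^2K_2)'=-v^2K_1$.

The gravitinos are non--relativistic when they decay. The energy they supply to
the hidden gluons, per unit visible entropy, is thus
\begin{equation}
\Delta\geq\epsilon\,\mg Y_{3/2}.
\label{delta}
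\end{equation}
For $N=2$, $\mg=10^6$ GeV and $\TR=10^{12}$ GeV the right side is
$3\times10^4\Delta_0$. Part of this energy is lost to the expansion before it
becomes rest mass, and we now determine how much must remain.

\section{Relic abundance of the glueballs}\label{abundance}

We seek the largest $\Delta$ compatible with eq.~(\ref{dm}). Our limit will
never be below $2\Delta_0$, so we may assume $\Delta>2\Delta_0$ throughout this
section.

Let $\tau=\Gamma t$, and let $u=1-e^{-\tau}$ be the fraction of gravitinos that
have decayed. Since $H=1/2t$,
\begin{equation}
s=s_1\tau^{-3/2},\qquad s_1=0.814\,g_*^{1/4}(\Gamma\MP)^{3/2}.
\end{equation}
For $N=2$, writing $m_5=\mg/10^5\GeV$, we have
\begin{equation}
\Gamma=3.20\times10^{-23}m_5^3\GeV,\qquad
s_1=5.60\times10^{-7}g_*^{1/4}m_5^{9/2}\GeV^3 .
\label{s1}
\end{equation}
For $N=3$ these are multiplied by $1.26$ and $1.42$. The dependence on $g_*$ is
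weak. We hold it constant during the decay and use, in each inequality, the
less favorable of the values $10.75$ and $228.75$.

The hidden energy density and pressure obey
\begin{equation}
\dot\rho+3H(\rho+p)=Q,\qquad Q=\Gamma\Delta\,s\,e^{-\tau}.
\label{energy}
\end{equation}
We start from an empty hidden sector. For a given equation of state, solutions
of eq.~(\ref{energy}) cannot cross, so that any further source of energy only
raises $\rho$ at later times. From $p\geq0$ we have
\begin{equation}
\rho\leq\Delta\,s\,u .
\label{rhomax}
\end{equation}

We first check that the injected energy is thermalized. In the confined phase
each hidden decay gives at least one fast glueball, so that
$n\gtrsim\Delta s_1/\mg$ at $\tau\sim1$. The inelastic cross section is of
geometric size \cite{afh}, $\sigma_{\rm in}\gtrsim m_G^{-2}$. Hence
\begin{equation}
\frac{n\sigma_{\rm in}}{\Gamma}\gtrsim\frac{\Delta s_1}{\mg m_G^2\Gamma}
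>270\,m_5^{1/2}\left(\frac{\rm GeV}{m_G}\right)^2 .
\end{equation}
Each collision adds targets, and the cascade runs until the glueballs are
non--relativistic. If instead $\rho$ is large enough for deconfinement, gluons
of energy $E$ form a plasma of temperature $T_h$ in a time
$t_{\rm th}\sim(N\alpha_h)^{-2}T_h^{-1}(E/T_h)^{1/2}$ \cite{km}. Let $T_1$ be
the temperature corresponding to the energy density $\Delta s_1$. After the
decay $E/T_h\sim\mg/T_1$ and $H\sim\Gamma(T_h/T_1)^2$. Shortly before
confinement $N\alpha_h\sim1$, and
$Ht_{\rm th}\sim\Gamma T_h\mg^{1/2}T_1^{-5/2}$. This is less than $10^{-9}$ at
and above the limit on $\Delta$ found below. A delay at earlier times costs no
energy, because the gluons redshift as radiation whether or not they are
thermal.

At low temperature the hidden sector is a dilute gas of the lightest glueball.
With $x=m_G/T_h$, it has $\rho=n(m_G+\frac32T_h)$ and $p=nT_h$, and its number
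density obeys \cite{cmh,fms}
\begin{equation}
\dot n+3Hn=\kappa n^2(n_{\rm eq}-n),\qquad
n_{\rm eq}=\frac{m_G^3e^{-x}}{(2\pi x)^{3/2}},\qquad
\kappa=\frac{(4\pi)^3}{N^6m_G^5}.
\label{boltz}
\end{equation}
The $3\to2$ rate coefficient $\kappa$ is the dimensional estimate of
ref.~\cite{fms}. It will enter our limit only through a logarithm. Chemical
equilibrium ends when $x\kappa n^2\simeq3H$ \cite{fms}. As $x\simeq21$ there,
we define freeze--out by $\kappa n^2=H/7$. The fraction of glueballs destroyed
afterwards is at most
\begin{equation}
\int_{t_f}^\infty\kappa n^2dt=\left.\frac{\kappa n^2}{4H}\right|_{t_f}
=\frac1{28}.
\label{residual}
\end{equation}
Using $n=Y_Gs$ and $s=2.30\,g_*^{1/4}(H\MP)^{3/2}$ with $g_*=10.75$, the
density at freeze--out is
\begin{equation}
\frac{n_f}{m_G^3}=3.8\times10^{-13}
\left(\frac{m_G}{0.1\GeV}\right)^{5/4}\left(\frac N2\right)^{9/2}
\left(\frac{\Delta_0}{m_GY_G}\right)^{1/2}.
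\label{nf}
\end{equation}
It varies only as $g_*^{-1/8}$. There are now two cases, according to whether
freeze--out occurs before or after $\tau=5$, when more than 99\% of the
gravitinos have decayed.

Suppose first that $\kappa n^2<H/7$ at $\tau=5$. Chemical equilibrium cannot
then be assumed, but the $2\to3$ reaction still keeps the gas cold.
Eqs.~(\ref{energy}) and (\ref{boltz}) give
\begin{equation}
\tfrac32n\dot T_h=Q-3HnT_h-(m_G+\tfrac32T_h)\,\kappa n^2(n_{\rm eq}-n).
\label{tdot}
\end{equation}
The cascade leaves at least half of the injected energy as rest mass,
$m_Gn\geq\Delta su/2$, and we shall see that this is maintained.
Eqs.~(\ref{rhomax}) and (\ref{nf}) then give $n<10^{-8}m_G^3$ for
$\tau\geq0.01$. For $x\leq8$ we have $n_{\rm eq}\geq9.4\times10^{-7}m_G^3$, so
that $n$ is negligible next to $n_{\rm eq}$. The ratio of cooling to heating in
eq.~(\ref{tdot}) is then at least
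\begin{equation}
\frac{m_G\kappa n^2n_{\rm eq}}{Q}\geq
\frac{\kappa n_{\rm eq}\Delta s_1}{4m_G\Gamma}\,\frac{u^2e^\tau}{\tau^{3/2}}
>19\,\tau^{1/2}m_5^{3/2}\left(\frac{\rm GeV}{m_G}\right)^3 .
\end{equation}
We have used $u^2e^\tau=4\sinh^2(\tau/2)\geq\tau^2$ and the less favorable
value $N=3$. The ratio exceeds unity for $\tau\geq0.01$, so the gas is held at
$x\geq8$. Consequently $p/\rho\leq2/19$, and the comoving energy injected at a
given time falls no faster than $t^{-3/19}$. At least $16/19$ of the energy is
rest mass. Including the loss (\ref{residual}), we find
\begin{equation}
m_GY_G\geq\frac{27}{28}\cdot\frac{16}{19}\,\Delta
\int_{0.01}^5e^{-\tau}\left(\frac\tau5\right)^{3/19}d\tau>0.57\,\Delta .
\label{slow}
\end{equation}
The same estimate at earlier times confirms that $m_Gn\geq\Delta su/2$ is
maintained. Since $\Delta>2\Delta_0$, eq.~(\ref{slow}) contradicts
eq.~(\ref{dm}), and this case is excluded.

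Suppose next that $\kappa n^2\geq H/7$ at $\tau=5$. The same is true earlier,
since $n^2/H$ decreases roughly as $(u/\tau)^2$. The decays then heat a system
in equilibrium, whose entropy density $s_h$ obeys $T_h\,d(s_h/s)=Q\,dt/s$.
Irreversible processes, including those at the confining transition, can only
add entropy. Therefore
\begin{equation}
\frac{s_h}{s}\geq\frac{\Delta}{m_G}\langle x\rangle,\qquad
\langle f\rangle\equiv\int_0^\infty e^{-\tau}f(\tau)\,d\tau .
\label{entropy}
\end{equation}
At freeze--out the entropy per glueball is $x_f+5/2$ \cite{cmh}. If
eq.~(\ref{dm}) holds, eq.~(\ref{nf}) gives $n_f\geq3.8\times10^{-13}m_G^3$, and
so $x_f\leq21.3$. Allowing for eq.~(\ref{residual}), the entropy per surviving
glueball is less than 25. Thus
\begin{equation}
m_GY_G\geq\frac{\Delta\,\langle x\rangle}{25}.
\label{yield}
\end{equation}

It remains to bound $\langle x\rangle$. We do not need the full equation of
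state, but only the two inequalities
\begin{equation}
\rho\geq\frac{m_G^4e^{-x}}{(2\pi x)^{3/2}},\qquad
\rho\geq\frac A2\,(T_h^4-T_c^4),\qquad A=\frac{\pi^2d}{15}.
\label{eos}
\end{equation}
Here $AT_h^4$ is the energy density of free gluons. The critical temperature
$T_c$ is slightly below $m_G/5$, and we replace it by this value. Below $T_c$
the first inequality keeps only the rest energy of the lightest glueball. Above
$T_c$ its right side never exceeds $0.052\,T_h^4$. The second inequality asks
for less than half of the free gluon value. The lattice results for $SU(2)$ and
$SU(3)$ \cite{lattice} satisfy both: they lie above the glueball gas below
$T_c$, and reach about three quarters of the free value by $1.5\,T_c$.

Eq.~(\ref{eos}) says that $x\geq x_1(\rho)$ and $x\geq x_2(\rho)$, where
\begin{equation}
x_1+\tfrac32\ln(2\pi x_1)=\ln\frac{m_G^4}{\rho},\qquad
x_2=\left(5^{-4}+\frac{2\rho}{Am_G^4}\right)^{-1/4}.
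\label{x12}
\end{equation}
Both functions are decreasing and convex. This is evident for $x_2$. For $x_1$
it follows from $dx_1/d\rho=-[\rho\,(1+3/(2x_1))]^{-1}$, whose magnitude falls
as $\rho$ grows. By eq.~(\ref{rhomax}),
\begin{equation}
\langle\rho\rangle\leq\Delta s_1\int_0^\infty
\frac{e^{-\tau}-e^{-2\tau}}{\tau^{3/2}}\,d\tau
=2\sqrt\pi(\sqrt2-1)\,\Delta s_1=1.468\,\Delta s_1\equiv\bar\rho .
\end{equation}
Jensen's inequality, applied to each function separately, now gives
\begin{equation}
\langle x\rangle\geq\hat x(\Delta)\equiv
\max\{x_1(\bar\rho),\,x_2(\bar\rho)\}.
\label{jensen}
\end{equation}
This holds whether the hidden sector confines before, during or after the
decay, and it does not treat the decay as sudden.

Close to the border between our two cases, chemical equilibrium is only
approximate. There eq.~(\ref{boltz}) gives
$n_{\rm eq}/n-1\lesssim Q/(m_G\kappa n^3)\sim1$, which lowers $x$ by less than
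one unit. This does not affect the conclusion. On the border eq.~(\ref{nf})
gives $\hat x\gtrsim14$, while $\langle x\rangle\geq12.5$ already excludes
$\Delta>2\Delta_0$. Away from the border the correction falls as
$H/\kappa n^2$.

The product $\Delta\hat x(\Delta)$ increases with $\Delta$. Combining the two
cases, we conclude that eq.~(\ref{dm}) requires
\begin{equation}
\Delta\leq\Delta_{\max}=\max\{2\Delta_0,\,\Delta_*\},\qquad
\Delta_*\,\hat x(\Delta_*)=25\,\Delta_0 .
\label{dmax}
\end{equation}
When $\bar\rho\gg T_c^4$ the solution is
\begin{equation}
\Delta_*=\left(\frac{25\Delta_0}{m_G}\right)^{4/3}
\left(\frac{2.94\,s_1}{A}\right)^{1/3}.
\label{hot}
\end{equation}

Little has been lost in these inequalities. For late decays, energy
conservation gives $m_GY_G\leq\Delta$, so the limit $2\Delta_0$ cannot be
lowered by more than a factor of two. For early decays into an ideal gluon gas,
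eq.~(\ref{energy}) has the exact late--time solution
$\rho=(\sqrt\pi/2)\Delta s_1\tau^{-2}$. The corresponding entropy gives
$\langle x\rangle=1.22\,m_G(A/\Delta s_1)^{1/4}$, whereas eq.~(\ref{jensen})
gives the same expression with the coefficient $0.76$.

\section{Limit on the reheating temperature}\label{limit}

Both $x_1$ and $x_2$ grow with $m_G$ at fixed $\rho$. The weakest limit in the
range (\ref{range}) is therefore obtained for $m_G=0.1$ GeV. We adopt this
value, together with $g_*=228.75$ in eq.~(\ref{s1}). For this mass, changing
$\kappa$ by a factor of 100 changes the number 25 in eq.~(\ref{dmax}) by about
3, and $\Delta_{\max}$ by less than 20\%.

From eqs.~(\ref{scat}), (\ref{delta}) and (\ref{dmax}),
\begin{equation}
\TR\leq\max\{T_*,\,3\mg\},\qquad
T_*=\frac{\Delta_{\max}}{\epsilon\,y\,\mg}.
\label{tstar}
\end{equation}
As an example take $N=2$ and $\mg=10^6$ GeV, so that $s_1=0.069\GeV^3$. For
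$\Delta=1.43\times10^{-9}$ GeV we have $\bar\rho=1.45\times10^{-10}\GeV^4$,
$x_1=7.64$ and $x_2=5.0$. This solves eq.~(\ref{dmax}), and gives
$T_*=1.0\times10^8$ GeV. In the two limiting regimes we find, for $N=2$,
\begin{equation}
T_*=\begin{cases}
6.2\times10^8\GeV\,(10^5\GeV/\mg), & \mg\lesssim3\times10^5\GeV,\\[3pt]
5.5\times10^7\GeV\,(\mg/10^7\GeV)^{1/2}, & \mg\gtrsim10^7\GeV .
\end{cases}
\label{regimes}
\end{equation}
For $N=3$ the coefficients are $2.9\times10^8$ GeV and $2.1\times10^7$ GeV.

There is no maximum of $T_*$ between these regimes. To see this, put
$q=-d\ln\hat x/d\ln\bar\rho$. Since $s_1\propto\mg^{9/2}$, eq.~(\ref{dmax})
gives
\begin{equation}
\frac{d\ln\Delta_*}{d\ln\mg}=\frac{9q}{2(1-q)}.
\label{slope}
\end{equation}
Where $\hat x=x_1$ we have $x_1\gtrsim5$ and $q=(x_1+3/2)^{-1}$, so the slope
is less than one and $T_*$ decreases. Where $\hat x=x_2$, $q$ rises
monotonically to $1/4$. Hence $T_*$ falls to a single minimum and then grows no
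faster than $\mg^{1/2}$. For $N=2$ it meets $3\mg$ at
$\mg\simeq3\times10^7$ GeV, where $T_*\simeq10^8$ GeV. We arrive at
\begin{equation}
\boxed{\;\TR\lesssim\max\{6\times10^8\GeV,\;3\,\mg\}\;}
\label{main}
\end{equation}
for both gauge groups, all glueball masses in the range (\ref{range}), and all
$\mg\geq10^5$ GeV.

For a very heavy gravitino even inverse decays produce too many glueballs.
Eqs.~(\ref{delta}) and (\ref{hot}) give, for $N=2$,
\begin{equation}
Y_{3/2}\leq3.1\times10^{-18}\,(\mg/{\rm GeV})^{1/2}.
\label{ymax}
\end{equation}
Comparison with eq.~(\ref{inv}) then requires
\begin{equation}
I(\mg/\TR)\leq c_N\left(\frac{10^{10}\GeV}{\mg}\right)^{1/2},\qquad
c_2=1.17,\quad c_3=0.45 .
\label{imax}
\end{equation}
The function $I$ is decreasing. By eq.~(\ref{iz}) we therefore have
$\TR<\mg/z_0$, where $z_0$ is the larger value at which $z^3K_2(z)$ equals the
right side of eq.~(\ref{imax}). For $N=2$ and $\mg=10^{10}$, $10^{12}$ and
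$10^{14}$ GeV one finds $z_0=3.9$, $7.7$ and $10.8$. The first value is the
least accurate, since eq.~(\ref{inv}) omits thermal corrections. Our limits are
collected in table~\ref{tab}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{$SU(2)$} & \multicolumn{2}{c}{$SU(3)$}\\
$\mg$ & $\Delta_{\max}$ & limit on $\TR$ & $\Delta_{\max}$ & limit on $\TR$\\
\hline
$10^5$ & $8.7\times10^{-10}$ & $6.2\times10^8$
       & $8.7\times10^{-10}$ & $2.9\times10^8$\\
$10^6$ & $1.4\times10^{-9}$ & $1.0\times10^8$
       & $1.5\times10^{-9}$ & $5.0\times10^7$\\
$10^7$ & $7.7\times10^{-9}$ & $5.5\times10^7$
       & $6.3\times10^{-9}$ & $(3\times10^7)$\\
$10^8$ & $2.4\times10^{-7}$ & $(3\times10^8)$
       & $2.0\times10^{-7}$ & $(3\times10^8)$\\
\hline
$10^{10}$ & $2.4\times10^{-4}$ & $2.6\times10^9$
          & $2.0\times10^{-4}$ & $1.8\times10^9$\\
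$10^{12}$ & $0.24$ & $1.3\times10^{11}$ & $0.20$ & $1.1\times10^{11}$\\
$10^{14}$ & $240$ & $9.3\times10^{12}$ & $200$ & $8.3\times10^{12}$
\end{tabular}
\caption{Upper limits, in GeV. The first four rows follow from
eq.~(\ref{tstar}), with parentheses where the limit is $3\mg$. The last three
follow from eq.~(\ref{imax}).}
\label{tab}
\end{table}

These results may be compared with the LSP limit \cite{kkmy}, which for the
yield (\ref{scat}) reads $\TR<2.4\times10^9\GeV\,(1\TeV/m_{\rm LSP})$. For a
TeV LSP and $N=2$, the glueball limit is stronger by factors of 4, 24 and 44 at
$\mg=10^5$, $10^6$ and $10^7$ GeV. It also persists for larger masses, and with
broken $R$--parity, where the LSP limit is lost. Standard thermal leptogenesis
needs $\TR\gtrsim10^9$ GeV \cite{lepto}, and is thus excluded for
$10^5\GeV\lesssim\mg\lesssim3\times10^8\GeV$. At the lower end of this interval
the margin is comparable to the uncertainty in $y$.

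The same process can supply the dark matter. Energy conservation gives
$m_GY_G\leq B\mg Y_{3/2}$, so the glueballs are underabundant for
$\TR<\Delta_0/(By\mg)$. They are overabundant above $T_*$, and the observed
density is reached in between. For $N=2$ this happens at
\begin{equation}
\TR=(1.5\mbox{--}6.2)\times10^8\GeV\quad\mbox{for}\quad\mg=10^5\GeV,
\end{equation}
and at $(0.15$--$1.0)\times10^8$ GeV for $\mg=10^6$ GeV. In the second example
$Y_{3/2}\leq1.8\times10^{-14}$. A stable 1 TeV LSP and a stable 10 TeV hidden
gaugino from the same decays then make up at most about 4\% and 7\% of the dark
matter, so the decays produce mainly glueballs. No coupling of the inflaton to
the hidden sector is needed.

\section{Heterotic string models}\label{string}

We now examine how the argument applies to the string models of
ref.~\cite{fp}. The main requirement is that the hidden gaugino be light
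compared with the gravitino. If gaugino masses are universal at the string
scale, one--loop running gives $M_\lambda/M_3=\alpha_h/\alpha_3$, up to
threshold effects. This ratio is of order one, because the hidden confinement
scale is not far from that of QCD. The requirement then holds whenever the
gluino is light. With anomaly mediation \cite{amsb} one has
$M_\lambda=3N\alpha_h\mg/4\pi$, a few percent of $\mg$, and it holds
automatically.

A string vacuum usually has several hidden factors, which share the gravitino
width. Suppose that they multiply $\Gamma$ by $r$. Then $\epsilon$ falls by $r$
and $s_1$ grows by $r^{3/2}$. Since $q\leq1/4$, $\Delta_{\max}$ grows by at
most $r^{1/2}$, and $T_*$ by at most $r^{3/2}$. The free fermionic model of
ref.~\cite{fny}, singled out in ref.~\cite{fp}, has the hidden group
$SU(3)\times SU(2)^2\times U(1)^4$. Let all 18 of its vector multiplets be
light, with the vector--like matter heavier than the gravitino. Counting the
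glueballs of only one $SU(2)$, we have $r=409/229$. The value of $T_*$ is then
raised by no more than a factor of $2.4$.

The heterotic string has a second field which couples to all gauge groups,
namely the dilaton $\phi$. It decays into two hidden gluons whatever the
gaugino masses are. Section~\ref{abundance} used only the mass, width and
abundance of the parent, and so applies here as well. What follows is an
estimate: we take $\phi$ to be a mass eigenstate and neglect the running of its
couplings.

For the K\"ahler potential $-\ln(S+\bar S)$ and gauge kinetic function $S$, the
canonical field is defined by ${\rm Re}\,S\propto\exp(\sqrt2\phi/\MP)$. Then
\begin{equation}
{\cal L}=-\frac{\sqrt2}{4}\frac{\phi}{\MP}F^a_{\mu\nu}F^{a\,\mu\nu},\qquad
\Gamma(\phi\to A^aA^a)=\frac{m_\phi^3}{32\pi\MP^2}
\label{dil}
\end{equation}
for each gauge boson. We allow an equal width into gauginos \cite{eht}, and
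assume that other channels are smaller. For $N=2$ this gives
$\Gamma\simeq0.3\,m_\phi^3/\MP^2$ and $\epsilon\simeq0.1$. The combination
$\Gamma^{1/2}/\epsilon$ is nearly the same as for a gravitino of equal mass, so
eq.~(\ref{ymax}) also limits $Y_\phi$. For $m_\phi$ between $10^5$ and $10^7$
GeV the limit is below $10^{-13}$.

A scalar with the coupling $\alpha_s\phi\,G^2/8\pi f$ to visible gluons has the
yield \cite{gs}
\begin{equation}
Y_\phi=1.33\times10^{-3}g_s^6\ln\frac{1.01}{g_s}
\left(\frac{10^{11}\GeV}{f}\right)^2\frac{\TR}{10^8\GeV}
\end{equation}
for $\TR\gg m_\phi$. With the unified coupling $\alpha_0=1/24$,
eq.~(\ref{dil}) corresponds to
$f=\alpha_0\MP/(2\sqrt2\pi)=1.1\times10^{16}$ GeV. At $\TR=10^{12}$ GeV, where
$g_s\simeq0.77$, we get $Y_\phi\simeq6\times10^{-11}$. This exceeds the limit
by a factor of 30 or more for $10^5\GeV\leq m_\phi\leq3\times10^{11}\GeV$.

For larger masses we use inverse decays from visible gauge bosons. The yield is
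eq.~(\ref{inv}) multiplied by $\frac14\cdot\frac{144}{193}$, so $c_2$ in
eq.~(\ref{imax}) is replaced by $6.3$. At $\TR=10^{12}$ GeV this condition is
violated from $m_\phi=3\times10^{11}$ GeV up to at least $5\times10^{12}$ GeV.
Thus, even if the gravitino channel is closed, $\TR\geq10^{12}$ GeV is
incompatible with a dilaton mass between about $10^5$ and $5\times10^{12}$ GeV.
This effect is separate from the thermal destabilization of the dilaton
\cite{bhlr}, and it is present even if the field has no coherent oscillations.

\section{Discussion}

Self--interacting glueballs are acceptable as dark matter only if the hidden
sector stays very cold. Earlier limits on the reheating temperature came from
collisions which make hidden gluons directly. For graviton exchange the rate is
suppressed by $\MP^{-4}$, and the energy redshifts as radiation from the start.
Gravitino production is suppressed only by $\MP^{-2}$, and the energy is stored
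as rest mass until the decay. These two differences account for the strength of
eq.~(\ref{main}).

The limit is conservative in several respects. We omitted the energy of the
hidden gaugino and all non--thermal sources of gravitinos, and we took the
lightest allowed glueball. The strong dynamics enters through the lattice
inequalities (\ref{eos}) and through dimensional estimates of reaction rates.
These rates either exceed the expansion rate by large factors or appear
logarithmically. No model of the confining transition is needed, since the
transition cannot lower the hidden entropy. The main uncertainty is the thermal
gravitino yield, and $T_*$ scales as $1/y$.

The assumptions also show how the limit can be avoided. The hidden gaugino may
be heavier than the gravitino, although in the heterotic string the dilaton
must then be considered. The hidden sector may contain lighter states, in which
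case the glueballs are no longer the dark matter. Entropy may be released at
late times, but its source must have a very small hidden branching ratio
\cite{afh}. Finally, the gravitino may be lighter than 100 TeV, where the
familiar limits apply \cite{kkmy}.

Within these assumptions, hidden glueballs remain a viable form of
self--interacting dark matter. For a gravitino mass between 100 TeV and 1 PeV
their observed abundance is obtained at a reheating temperature of order
$10^8$ GeV, from couplings that are fixed by supergravity.

\end{document}
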